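\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\Endo}{\mathrm{End}}
\newcommand{\ENDO}{\mathrm{END}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\coker}{\mathrm{coker}\,}
\newcommand{\proj}{\mbox{proj-}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tC}{\tilde{\mathcal{C}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\lra}[1]{\stackrel{#1}{\longrightarrow}}

\newtheorem{therm}{Theorem}[section]
\newtheorem{propos}[therm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Dugas's theorem on derived equivalent endomorphism rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
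Dugas has shown that an approximation triangle in an algebraic triangulated category gives rise to two pairs of derived equivalent endomorphism rings, one in the category itself and one in its orbit category. We give a short proof of the full theorem. The endomorphism ring of the tilting complex is read off from two short exact sequences of Hom complexes, whose connecting maps vanish because the tilting complex is self-orthogonal. No morphisms between cones have to be chosen, and both derived equivalences come from the same calculation.
\end{abstract}

\maketitle

\section{Introduction}

Hu and Xi discovered that exchanging one end of an almost split sequence for the other, in the presence of the middle term, preserves the derived category of the endomorphism ring \cite{HX}. Their equivalences come from tilting modules. Dugas found a triangulated counterpart that uses tilting complexes, and so has interesting consequences for symmetric algebras \cite[Theorem 4.1]{Dug}. It concerns a triangle
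$$X \lra{f} M' \lra{g} Y \longrightarrow X[1]$$
in an algebraic triangulated category $\C$, where $f$ and $g$ are left and right approximations by sums of shifts of an object $M$. The conclusion is a derived equivalence between
\begin{itemize}
\item $\Endo_{\tC}(M \oplus X)$ and $\Endo_{\tC}(M \oplus Y)$, where $\tC$ is the orbit category $\C/[1]$; and between
\item $\Endo_{\C}(M'' \oplus X)$ and $\Endo_{\C}(M'' \oplus Y)$, for suitable objects $M''$ built from shifts of $M$.
\end{itemize}
The theorem has since been applied to contraction algebras of flops; see \cite{Aug}.

The map $f$ yields a two-term tilting complex with little effort. The difficulty is to identify its endomorphism ring, since a commutative square does not determine a map between cones. Dugas singles out a class of ``good'' maps between cones and controls them with four lemmas in a Frobenius category. He then computes the ring as a $2 \times 2$ matrix ring, once for each of the two statements. We know of no other proof of the full theorem. Hu, Koenig and Xi \cite{HKX} and Chen and Hu \cite{CH} work in arbitrary triangulated categories, but their equivalences are between factor rings (see Remark (3) in \S 4). Pan, Peng and Zhang \cite{PPZ} obtain a derived equivalence between dg endomorphism algebras, and quote Dugas's theorem for the cohomology rings. Yang \cite{Yang} compares maps between cones with maps between two-term complexes under a rigidity hypothesis, which is not available here.

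Our aim is to remove this difficulty. We represent a triangle by a degreewise split exact sequence of complexes and consider the dg-algebra $\E$ of endomorphisms of that sequence. It lies in two evident short exact sequences. The first shows that $H^*(\E)$ is the ring of chain endomorphisms of the tilting complex. The second shows that dividing out the null-homotopic ones leaves the endomorphism ring of the cone. The second derived equivalence above is obtained by taking degree $0$ parts.

Two features of the argument are borrowed. One is to add a copy of $M$ to the middle term, so that the tilting complex can be handled in one piece. The other is to compare two rings by mapping a third onto both. They can be found in \cite[\S 3]{CH}, which builds on \cite{HX, HKX}. The tools we use are standard; in particular, Proposition 3.1 can be viewed as the collapse of the spectral sequence for the endomorphisms of a two-term twisted complex in the sense of \cite{BK}, although no spectral sequence is needed.

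Section 2 collects the standard facts that we quote. Section 3 computes the endomorphism ring of a cone, and Section 4 states and proves the theorem.

\vspace{2mm}
All categories and functors are linear over a field $k$, and $D = \Hom_k(-,k)$. Modules are right modules and maps are composed from right to left. Differentials have degree $1$, and an underline marks the term of a complex in degree $0$. We write $K(\A)$ for the homotopy category of complexes over an additive category $\A$, and $K(\Lambda)$ for $K^b(\proj \Lambda)$ when $\Lambda$ is an algebra. As in \cite{Dug}, suspension functors are taken to be automorphisms.

\section{Background on tilting and algebraic triangulated categories}

A complex $T \in K(\Lambda)$ is a {\it tilting complex} if $\Hom_{K(\Lambda)}(T,T[n]) = 0$ for all $n \neq 0$ and the smallest thick subcategory containing $T$ is $K(\Lambda)$. By Rickard's theorem, $\Lambda$ is then derived equivalent to $\Endo_{K(\Lambda)}(T)$ \cite{Ric, Kel}. For an object $U$ of an additive category $\D$, we let $\add(U)$ consist of the summands of finite sums of copies of $U$. By Yoneda's lemma, $\D(U,-) : \add(U) \rightarrow \proj \Endo_{\D}(U)$ is fully faithful.

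The {\it orbit category} $\tC$ of a triangulated category $\C$ has the objects of $\C$ and the graded morphism spaces $\tC(U,V) = \bigoplus_{i \in \mathbb{Z}} \C(U,V[i])$. We identify $\C$ with its degree $0$ part. For $M \in \C$, let $\gen{M}$ be the closure of $\{M[i] \mid i \in \mathbb{Z}\}$ under finite sums and summands. Since $M[i] \cong M$ in $\tC$, each object of $\gen{M}$ belongs to $\add(M)$ in $\tC$. Given $M' \in \gen{M}$, a map $f : X \rightarrow M'$ is a {\it left $\gen{M}$-approximation} if every map from $X$ to an object of $\gen{M}$ factors through $f$. Equivalently, $\tC(f,M)$ is surjective. Dually, $g : M' \rightarrow Y$ is a {\it right $\gen{M}$-approximation} if $\tC(M,g)$ is surjective.

A triangulated category $\C$ is {\it algebraic} if it is triangle equivalent to the stable category of a Frobenius category. We use this hypothesis in the following standard form: {\it there is a fully faithful triangle functor $\C \rightarrow K(\A)$ for some additive category $\A$} (see \cite[\S 7.5]{Kra} or \cite[\S 4.3]{Kel}). One takes for $\A$ the projective-injective objects and sends each object to a complete resolution. A triangle functor commutes with suspension up to a natural isomorphism, so this embedding also identifies the graded morphism spaces of $\tC$, with their composition, with those of $K(\A)/[1]$.

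For complexes $U, V$ over $\A$, let $\HOM(U,V)$ be the usual Hom complex. Its degree $n$ term is $\prod_p \A(U^p,V^{p+n})$, and its differential is $u \mapsto d_V u - (-1)^n u d_U$. Composition makes $\ENDO(U) = \HOM(U,U)$ a dg-algebra, and
$$H^*\HOM(U,V) = \bigoplus_{i \in \mathbb{Z}} \Hom_{K(\A)}(U,V[i])$$
compatibly with composition. Finally, the mapping cylinder construction shows that every triangle in $K(\A)$ is isomorphic to one given by a degreewise split short exact sequence of complexes.

\section{The endomorphism ring of a cone}

Let $\C$ be an algebraic triangulated category. A map $\varphi : X \rightarrow N$ in $\C$ determines a complex of graded vector spaces
\begin{equation}\label{three}
\tC(N,X) \lra{\sigma} \Endo_{\tC}(X) \times \Endo_{\tC}(N) \lra{\delta} \tC(X,N),
\end{equation}
where $\sigma(s) = (s\varphi, \varphi s)$ and $\delta(a,b) = \varphi a - b \varphi$. If we regard $\varphi$ as a two-term complex over $\tC$, then $\ker \delta$ is its graded algebra of chain endomorphisms, and $\im \sigma$ is the ideal of null-homotopic ones.

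\begin{propos}
Let $X \lra{\varphi} N \longrightarrow Z \longrightarrow X[1]$ be a triangle in $\C$. If $\delta$ is surjective and $\sigma$ is injective, then $\ker \delta / \im \sigma \cong \Endo_{\tC}(Z)$ as graded algebras.
\end{propos}

\noindent
{\it Proof.} By Section 2, we may assume that $\C = K(\A)$ and that the triangle comes from a degreewise split exact sequence $0 \rightarrow X \lra{\varphi} N \rightarrow Z \rightarrow 0$. The formulas for $\sigma$ and $\delta$ then define chain maps $\hat{\sigma}$ and $\hat{\delta}$ between Hom complexes, and these induce (\ref{three}) in cohomology. Consider the dg-subalgebra
$$\E = \{(a,b) \mid \varphi a = b \varphi\} \subseteq \ENDO(X) \times \ENDO(N),$$
with inclusion map $\iota$. If $(a,b) \in \E$, then $b$ induces a graded endomorphism $\rho(a,b)$ of the cokernel $Z$, and $\rho : \E \rightarrow \ENDO(Z)$ is a homomorphism of dg-algebras. We claim that the sequences of complexes
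\begin{gather}
0 \longrightarrow \E \lra{\iota} \ENDO(X) \times \ENDO(N) \lra{\hat{\delta}} \HOM(X,N) \longrightarrow 0, \label{first} \\
0 \longrightarrow \HOM(N,X) \lra{\hat{\sigma}} \E \lra{\rho} \ENDO(Z) \longrightarrow 0 \label{second}
\end{gather}
are exact. To check this we may ignore differentials and write $N = X \oplus Z$. Every graded map $X \rightarrow N$ extends to $N$, which gives (\ref{first}). Next, $\E$ consists of the pairs $(a,b)$ with $b = \left(\begin{smallmatrix} a & x \\ 0 & c \end{smallmatrix}\right)$, where $a, x, c$ are arbitrary. The map $\rho$ picks out $c$, while $\hat{\sigma}$ sends $s = (a \ \, x)$ to the pair with top row $s$ and $c = 0$. This gives (\ref{second}).

Now take cohomology. Since $\delta$ is surjective, the connecting maps of (\ref{first}) vanish. Hence $H^*(\iota)$ is an isomorphism of graded algebras from $H^*(\E)$ onto $\ker \delta$, and it identifies $H^*(\hat{\sigma})$ with $\sigma$. Since $\sigma$ is injective, the connecting maps of (\ref{second}) vanish too. Hence $H^*(\rho)$ is a surjective homomorphism of graded algebras $\ker \delta \rightarrow \Endo_{\tC}(Z)$ with kernel $\im \sigma$. $\Box$

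\section{Dugas's theorem}

Recall that a finite-dimensional algebra is {\it weakly symmetric} if $\nu P \cong P$ for each finitely generated projective module $P$, where $\nu$ is the Nakayama functor. The following is \cite[Theorem 4.1]{Dug}, without the assumption made there that $\C$ is Krull-Schmidt.

\begin{therm}[Dugas]
Let $M$ be an object of an algebraic triangulated category $\C$, and let
$$X \lra{f} M' \lra{g} Y \longrightarrow X[1]$$
be a triangle with $M' \in \gen{M}$. Put $\Lambda = \Endo_{\tC}(M \oplus X)$ and $\Gamma = \Endo_{\tC}(M \oplus Y)$, and consider the conditions
\begin{itemize}
\item[(a)] $f$ is a left $\gen{M}$-approximation;
\item[(b)] $g$ is a right $\gen{M}$-approximation.
\end{itemize}
If both are satisfied, then the following hold.
\begin{enumerate}
\item The complex
$$T = \ul{\tC(M \oplus X, M)} \oplus [\tC(M \oplus X, X) \lra{f_*} \ul{\tC(M \oplus X, M')}]$$
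is a tilting complex over $\Lambda$, and $\Endo_{K(\Lambda)}(T) \cong \Gamma$. Thus $\Lambda$ and $\Gamma$ are derived equivalent.
\item Let $M'' \in \gen{M}$ satisfy $M' \in \add(M'')$ in $\C$, and put $\Lambda' = \Endo_{\C}(M'' \oplus X)$ and $\Gamma' = \Endo_{\C}(M'' \oplus Y)$. The complex
$$T' = \ul{\C(M'' \oplus X, M'')} \oplus [\C(M'' \oplus X, X) \lra{f_*} \ul{\C(M'' \oplus X, M')}]$$
is a tilting complex over $\Lambda'$, and $\Endo_{K(\Lambda')}(T') \cong \Gamma'$. Thus $\Lambda'$ and $\Gamma'$ are derived equivalent.
\end{enumerate}
Moreover, (a) implies (b) if $\Lambda$ is weakly symmetric, and (b) implies (a) if $\Gamma$ is weakly symmetric.
\end{therm}

\noindent
{\it Proof.} The long exact Hom sequences of the triangle show that
\begin{equation}\label{ab}
\begin{array}{ccccc}
\mbox{(a)} & \Longleftrightarrow & \tC(f,M) \mbox{ is surjective} & \Longleftrightarrow & \tC(g,M) \mbox{ is injective}, \\[1mm]
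\mbox{(b)} & \Longleftrightarrow & \tC(M,g) \mbox{ is surjective} & \Longleftrightarrow & \tC(M,f) \mbox{ is injective}.
\end{array}
\end{equation}

Assume (a) and (b). We treat both parts at once, setting $(\D,L) = (\tC,M)$ for (1) and $(\D,L) = (\C,M'')$ for (2). In either case $L \in \gen{M}$, and $M' \in \add(L)$ in $\D$. Adding $0 \rightarrow L \lra{1} L \rightarrow 0$ to the given triangle produces a triangle
$$X \lra{\varphi} N \longrightarrow Z \longrightarrow X[1], \qquad N = L \oplus M', \quad Z = L \oplus Y, \quad \varphi = \left(\begin{smallmatrix} 0 \\ f \end{smallmatrix}\right).$$
As $N \in \gen{M}$, it follows from (\ref{ab}) that $\tC(\varphi,N)$ is surjective and $\tC(N,\varphi)$ is injective. So in (\ref{three}) the map $\delta$ is surjective and $\sigma$ is injective, and Proposition 3.1 applies.

Let $U = L \oplus X$ and $B = \Endo_{\D}(U)$. The complex in the statement is
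$$S = [\D(U,X) \lra{\varphi_*} \ul{\D(U,N)}] \in K(B).$$
Write $\sigma_{\D}$ and $\delta_{\D}$ for $\sigma$ and $\delta$ in case (1), and for their degree $0$ parts in case (2). Since $\D(U,-)$ is fully faithful on $\add(U)$, the definitions of chain map and homotopy give
$$\Hom_{K(B)}(S,S[-1]) \cong \ker \sigma_{\D} = 0, \qquad \Hom_{K(B)}(S,S[1]) \cong \coker \delta_{\D} = 0,$$
and an isomorphism of algebras
$$\Endo_{K(B)}(S) \cong \ker \delta_{\D} / \im \sigma_{\D}.$$
By Proposition 3.1, or its degree $0$ part, the last algebra is isomorphic to $\Endo_{\D}(Z)$, which is $\Gamma$ in case (1) and $\Gamma'$ in case (2). There are no maps $S \rightarrow S[n]$ for $|n| \geq 2$, as $S$ has only two terms. The thick subcategory generated by $S$ contains the summand $\D(U,L)$ of $S$. It therefore contains $\D(U,N)$, then the other term $\D(U,X)$ of $S$, and so $B = \D(U,L) \oplus \D(U,X)$. Thus $S$ is a tilting complex, and Rickard's theorem completes the proof of (1) and (2).

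For the last assertion, let $\Lambda$ be weakly symmetric and put $P = \tC(M \oplus X,M)$. On finitely generated $\Lambda$-modules we have $D\Hom_{\Lambda}(P,-) \cong \Hom_{\Lambda}(-,\nu P) \cong \Hom_{\Lambda}(-,P)$. Hence $D\tC(M,-) \cong \tC(-,M)$ on the subcategory $\add(M \oplus X)$ of $\tC$, which contains $f$. If $\tC(f,M)$ is surjective, then $\tC(M,f)$ is therefore injective, so (a) implies (b) by (\ref{ab}). If $\Gamma$ is weakly symmetric, we have such an isomorphism of functors on $\add(M \oplus Y)$, which contains $g$. If $\tC(M,g)$ is surjective, then $\tC(g,M)$ is therefore injective, so (b) implies (a). $\Box$\\

\noindent
{\bf Remarks.} (1) Proposition 3.1 makes no mention of approximations. Its hypotheses say exactly that the two-term complex $\varphi$ over $\tC$ has no self-extensions in degrees $1$ and $-1$. So the conditions that make $T$ self-orthogonal also determine its endomorphism ring.

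\vspace{1mm}
(2) The proof gives part (2) of the theorem under a hypothesis that involves no shifts. Let $L$ be any object with $M' \in \add(L)$ in $\C$, and assume only that
$$0 \rightarrow \C(Y,L) \rightarrow \C(M',L) \rightarrow \C(X,L) \rightarrow 0 \quad \mbox{and} \quad 0 \rightarrow \C(L,X) \rightarrow \C(L,M') \rightarrow \C(L,Y) \rightarrow 0$$
are exact. By the long exact Hom sequences, $\C(f,L[i])$ is surjective for $i = -1,0$ and $\C(L,f[i])$ is injective for $i = 0,1$. Hence $\delta$ is surjective in degrees $-1,0$ and $\sigma$ is injective in degrees $0,1$. Degree $0$ gives the self-orthogonality of $S$. Degree $-1$ gives $H^0(\E) \cong \ker \delta_{\C}$ by (\ref{first}), and degree $1$ gives the surjectivity of $H^0(\rho)$ by (\ref{second}). So the conclusion of (2) holds with $M'' = L$.

\vspace{1mm}
(3) In the result of Chen and Hu for triangles \cite{CH}, one divides $\Endo(M \oplus X)$ by the ideal of maps $z$ that factor through $\add(M)$ and satisfy $uz = 0$ for all maps $u$ to $M$. This ideal is usually nonzero in the applications to symmetric algebras. Suppose that $\Lambda$ is weakly symmetric and that, in $\tC$, the object $X$ is indecomposable, $X \notin \add(M)$ and $\tC(M,X) \neq 0$. The maps $M \oplus X \rightarrow X$ that factor through $\add(M)$ form a nonzero submodule of $\tC(M \oplus X,X)$, which must contain its simple socle. That socle is killed on the left by the radical of $\Lambda$, and in particular by all maps $X \rightarrow M$. It therefore lies in the ideal.

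\begin{thebibliography}{99}

\bibitem{Aug} J. August, {\it On the finiteness of the derived equivalence classes of some stable endomorphism rings}, Math. Z. 296 (2020); arXiv:1801.05687.

\bibitem{BK} A. I. Bondal and M. M. Kapranov, {\it Enhanced triangulated categories}, Mat. Sb. 181 (1990), 669--683.

\bibitem{CH} Y. Chen and W. Hu, {\it Approximations, ghosts and derived equivalences}, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020); arXiv:1406.5287.

\bibitem{Dug} A. Dugas, {\it A construction of derived equivalent pairs of symmetric algebras}, Proc. Amer. Math. Soc. 143 (2015); arXiv:1005.5152.

\bibitem{HKX} W. Hu, S. Koenig and C. C. Xi, {\it Derived equivalences from cohomological approximations, and mutations of $\Phi$-Yoneda algebras}, Proc. Roy. Soc. Edinburgh Sect. A 143 (2013); arXiv:1102.2790.

\bibitem{HX} W. Hu and C. C. Xi, {\it $\mathcal{D}$-split sequences and derived equivalences}, Adv. Math. 227 (2011), 292--318; arXiv:0810.4757.

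\bibitem{Kel} B. Keller, {\it Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 63--102.

\bibitem{Kra} H. Krause, {\it Derived categories, resolutions, and Brown representability}, in: Interactions between homotopy theory and algebra, Contemp. Math. 436, Amer. Math. Soc., 2007, 101--139.

\bibitem{PPZ} S. Pan, Z. Peng and J. Zhang, {\it Differential graded endomorphism algebras, cohomology rings and derived equivalences}, arXiv:1610.08191.

\bibitem{Ric} J. Rickard, {\it Morita theory for derived categories}, J. London Math. Soc. (2) 39 (1989), 436--456.

\bibitem{Yang} D. Yang, {\it From objects finitely presented by a rigid object in a triangulated category to 2-term complexes}, arXiv:2509.08246.

\end{thebibliography}

\end{document}
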